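\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Monodromy of generic curves]{Minimal index and the monodromy of generic curves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a generic curve of genus $g$ over an algebraically closed field of characteristic $p>0$. We prove that $X$ has a separable map to the projective line with solvable monodromy group if and only if $g \leqs 6$. This extends Zariski's theorem of 1926 to every characteristic, with no restriction on the ramification. The proof bounds the number of moduli of a wildly ramified cover in terms of the minimal index of its monodromy group, and uses Prym varieties to pass to covers of prime degree. Combining our bound with work of Burness and Guralnick on fixed point ratios, we also show that for large $g$ every indecomposable separable map from $X$ of degree at most $(g-1)^2/64$ has alternating or symmetric monodromy.
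\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p$ and let $f\colon X \to Y$ be a \emph{cover} of degree $n$, that is, a finite separable morphism of smooth connected projective curves over $k$. The \emph{monodromy group} of $f$ is the Galois group $G \leqs S_n$ of its Galois closure. It is primitive precisely when $f$ is indecomposable. We write $m(X)$ for the \emph{number of moduli} of $X$, which is the least transcendence degree of an algebraically closed subfield of $k$ over which $X$ can be defined. The same notation is used for covers, pointed curves and abelian varieties. A curve $X$ of genus $g \geqs 2$ is \emph{generic} if $m(X) = 3g-3$.

The study of monodromy groups of generic curves began with a question of Enriques: does every curve have a map to $\P^1$ that can be inverted by radicals? For $p=0$, Zariski \cite{Zar} showed that a generic curve of genus $g \geqs 7$ has no such map. His argument rests on fixed points. For $x \in G$, let $\fpr(x)$ be the proportion of the $n$ points fixed by $x$, let $\orb(x)$ be the number of cycles of $x$, and let
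\[
\Ind(G) = \min\{ n - \orb(x) \,:\, 1 \ne x \in G\}
\]
be the \emph{minimal index} of $G$. Suppose that $Y = \P^1$ and let $R = 2g-2+2n$ be the degree of the different. Each branch point contributes at least $\Ind(G)$ to $R$ and at most one to the number of moduli, so
\begin{equation}\label{e:tame}
m(f) + 3 \leqs \frac{R}{\Ind(G)}.
\end{equation}
Upper bounds on $\fpr(x)$ give lower bounds on $\Ind(G)$, and hence upper bounds on $m(f)$.

This method has been taken much further in characteristic zero. By work of Guralnick with Neubauer \cite{GN}, Magaard \cite{GM} and Shareshian \cite{GS}, an indecomposable map of degree $n$ from a generic curve of genus $g \geqs 4$ has monodromy group $A_n$ or $S_n$. Neftin and Zieve \cite{NZ} treat arbitrary curves of bounded genus. On the group-theoretic side, Burness and Guralnick \cite{BG} proved that $\fpr(x) \leqs 1/(r+1)$ for an element $x$ of prime order $r$ in a primitive group, with a list of exceptions, and they deduced a uniform bound on the minimal index. See \cite{KN} for a recent application of that bound to covers.

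Far less is known when $p>0$; see \cite{Gur} and \cite{Bur} for accounts of the subject. The bound \eqref{e:tame} still holds for tame covers, and Bouw and Wewers \cite{BW} construct tame maps with alternating monodromy on generic curves. However, a single wild branch point can carry arbitrarily many moduli, and then \eqref{e:tame} is false. For example, let $p=2$ and consider the covers $y_i^2+y_i = f_i(t)$, $1 \leqs i \leqs d$, where the $f_i$ are general polynomials of odd degree $s \geqs 3$. Here $G = (C_2)^d$ and $R/\Ind(G) < 2(s+1)$, while $m(f)+3 = 1+d(s+1)/2$. To our knowledge, it has remained open whether wild ramification allows a generic curve of genus at least $7$ to be a solvable cover of the line. Our main result settles this.

\begin{theorem}\label{t:main}
Let $X$ be a generic curve of genus $g \geqs 2$ over an algebraically closed field of characteristic $p>0$. Then there is a cover $X \to \P^1$ with solvable monodromy group if and only if $g \leqs 6$.
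\end{theorem}

\begin{remk}
We add three comments on the scope of Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] Every nonconstant map is a power of Frobenius followed by a cover, and a Frobenius twist of a generic curve is generic. So for $g \geqs 7$ there is no nonconstant $t \in k(X)$ such that $k(X)$ lies in a tower of radical and Artin--Schreier extensions of $k(t)$.
\item[(b)] If $k$ is uncountable, then the theorem applies to a very general point of $M_g$.
\item[(c)] Zariski also asked whether a generic curve can be \emph{dominated} by a solvable cover of $\P^1$ (see \cite{PS}). We do not address this question.
\end{itemize}
\end{remk}

Our substitute for \eqref{e:tame} applies to all groups, and together with \cite{BG} it restricts the nonsolvable monodromy groups as well. Call a primitive group $G$ \emph{large} if $(A_r)^t \leqs G \leqs S_r \wr S_t$, acting on $t$-tuples of $l$-element subsets of $\{1, \ldots, r\}$, where $r \geqs 5$, $t \geqs 1$ and $1 \leqs l<r/2$.

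\begin{theorem}\label{t:prim}
Let $X$ be a generic curve of genus $g \geqs 7$ in characteristic $p>0$, and let $X \to \P^1$ be an indecomposable cover of degree $n$ with monodromy group $G$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G = A_n$ or $S_n$.
\item[{\rm (ii)}] $G$ is large and $n > (g-1)^2/64$.
\item[{\rm (iii)}] $G$ is neither large nor an affine group of odd degree, and $\log_2|G| > 3g/28-1$.
\end{itemize}
\end{theorem}

\begin{corol}\label{c:prim}
There is a constant $g_0$, independent of $p$, with the following property. If $X$ is generic of genus $g \geqs g_0$, then every indecomposable cover $X \to \P^1$ of degree $n \leqs (g-1)^2/64$ has monodromy group $A_n$ or $S_n$.
\end{corol}

\begin{remk}
Theorem \ref{t:prim} is weaker than its counterpart in characteristic zero: we have not been able to exclude cases (ii) and (iii) in all degrees. It depends on the classification of finite simple groups through \cite{BG}, whereas Theorem \ref{t:main} does not.
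\end{remk}

We will also need the following bound. Over $\mathbb{C}$ it is known from the work of Colombo and Pirola \cite{CP} and of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}, and we adapt their infinitesimal method.

\begin{theorem}\label{t:simple}
Let $C$ be a curve of genus $h \geqs 2$ in characteristic $p>0$. If $\Jac(C)$ is not simple, then $m(C) \leqs 2h-2$.
\end{theorem}

The proof of Theorem \ref{t:main} is organized as follows. In Section \ref{s:ram} we show that \eqref{e:tame} holds in general up to a factor $1+\log_2|G|$, and that no such factor is needed for solvable covers of odd prime degree. The general bound does not suffice for Theorem \ref{t:main}, since $n$ may be huge compared with $g$. So in Section \ref{s:jac} we replace a cover with affine monodromy by a cover of prime degree whose Prym variety is isogenous to the original Jacobian. This is an idempotent relation in the sense of Kani and Rosen \cite{KR}, and for $G=S_4$ it gives the trigonal construction of Recillas \cite{Rec}. Isogenies can vary in families when $p>0$ (see \cite{MB}), and we control this using the $p$-rank. Affine groups of odd degree are handled in Section \ref{s:odd}, and solvable groups of even degree are reduced to them in Section \ref{s:even}. Theorem \ref{t:prim} is proved in Section \ref{s:prim}.

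From now on $p>0$, and we write $\F$ for the algebraic closure of $\F_p$ in $k$. All fields of definition are algebraically closed.

\section{Ramification and moduli}\label{s:ram}

Throughout this section, $f\colon X \to Y$ is a cover of degree $n$ with monodromy group $G$ and branch locus $B$, and $\gamma$ is the genus of $Y$.

\subsection{The different}

For $y \in B$, let $G_0 \geqs G_1 \geqs \cdots$ be the lower ramification groups at a point of the Galois closure above $y$. Then $G_0$ is the semidirect product of the $p$-group $G_1$ and a cyclic $p'$-group. The largest break in the upper numbering is
\[
s_y = \sum_{i \geqs 1,\; G_i \ne 1} \frac{1}{|G_0:G_i|},
\]
which is zero when $f$ is tame at $y$. Let $R_y$ be the degree of the part of the different of $f$ lying over $y$. Setting $R = \sum_y R_y$, we have $2g(X)-2 = n(2\gamma-2)+R$. The conductor-discriminant formula \cite[Chapter VI]{Ser} and the orbit counting lemma give
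\begin{equation}\label{e:diff}
R_y = \sum_{i \geqs 0} \frac{n-\orb(G_i)}{|G_0:G_i|}, \qquad n-\orb(K) = \frac{n}{|K|}\sum_{x \in K}(1-\fpr(x)),
\end{equation}
where $\orb(K)$ is the number of orbits of a subgroup $K$. In particular,
\begin{equation}\label{e:ind}
R_y \geqs (1+s_y)\Ind(G).
\end{equation}

\subsection{Counting parameters}

Parameter spaces for wild covers have been studied by Harbater \cite{Har} and Pries \cite{Pri}. We need an upper bound that is valid for every inertia group.

\begin{lem}\label{l:local}
Let $L/k((t))$ be a finite Galois extension with group $I$, wild inertia subgroup $P$ and largest upper break $s$. Set $\lambda = s$ if $I$ is cyclic and $\lambda = \lceil s \rceil \log_p|P|$ otherwise. Then for each algebraically closed subfield $k_0$ of $k$, the extension $L$ is obtained by base change from $k_1((t))$, for some $k_1$ of transcendence degree at most $\lambda$ over $k_0$.
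\end{lem}

\begin{proof}
A tame extension is generated by a root of $t$, so we may assume $P \ne 1$.

First suppose $I$ is cyclic, with $|P|=p^a$. The $p$-part of the extension is given by a Witt vector $(f_0, \ldots, f_{a-1})$, where each $f_i \in t^{-1}k[t^{-1}]$ involves only exponents prime to $p$, and $s = \max_i p^{a-1-i}\deg f_i$ (see \cite{Tho}). The monomial $t^{-j}$ in $f_i$ corresponds to the positive integer $p^{a-1-i}j \leqs s$, and these integers are distinct. So there are at most $s$ coefficients to adjoin to $k_0$.

We now prove the bound $\lceil s \rceil \log_p|P|$ for all $I$, by induction on $|P|$. Let $\Gamma$ be the absolute Galois group of $k((t))$ and let $\rho\colon \Gamma \to I$ correspond to $L$. Choose a minimal normal subgroup $W \leqs Z(P)$ of $I$, of order $p^d$ say. By induction, the map $\bar\rho\colon \Gamma \to I/W$ is defined over a field $k'$ of transcendence degree at most $\lceil s \rceil(\log_p|P|-d)$ over $k_0$. The absolute Galois group of $k'((t))$ has $p$-cohomological dimension at most $1$, so $\bar\rho$ has a lift $\rho'$ to $I$ that is defined over $k'$. Up to conjugation by $W$, the lifts $\rho$ and $\rho'$ differ by a class $c \in H^1(\Gamma,W)$.

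The group $\Gamma$ acts on $W$ through $I/P = {\rm Gal}(k((u))/k((t)))$, where $u^e=t$ and $p \nmid e$. By Artin--Schreier theory, $c$ has a unique representative
\[
\sum_{j>0,\; p \nmid j} c_j u^{-j}, \qquad c_j \in W \otimes_{\F_p} k.
\]
This representative is $I/P$-invariant, so $c_j$ lies in an eigenspace of $I/P$ that depends only on $j$ modulo $e$. Distinct residues give distinct eigenspaces, and all the eigenspaces are defined over $\F$. Moreover, a class vanishes on the ramification groups $\Gamma^v$ for all $v>s$ if and only if its coefficients vanish for all $j>es$.

If $\sigma \in \Aut(k/k')$, then $\sigma(c)-c$ is the difference between the lifts $\sigma(\rho)$ and $\rho$. Both are trivial on $\Gamma^v$ for $v>s$, so $\sigma(c_j)=c_j$ when $j>es$. These coefficients are therefore defined over $k'$. Each residue class modulo $e$ contains at most $\lceil s \rceil$ positive integers $j \leqs es$, so the remaining coefficients have at most $d\lceil s \rceil$ coordinates in total. Adjoining them to $k'$ completes the induction.
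\end{proof}

For $y \in B$, let $\lambda_y$ be the number $\lambda$ attached by Lemma \ref{l:local} to the Galois closure of $f$ at $y$.

\begin{prop}\label{p:count}
The following hold:
\begin{itemize}
\item[{\rm (i)}] $m(f) \leqs m(Y,B) + \sum_{y \in B} \lambda_y$.
\item[{\rm (ii)}] $m(f) \leqs m(Y)+R$.
\item[{\rm (iii)}] If $g(X) \geqs 2$, then $m(f) \leqs 3\gamma-3+N$, both for $N=R$ and for $N = \sum_{y \in B}(1+\lambda_y)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Z \to Y$ be the Galois closure. By Lemma \ref{l:local}, there is a field $k_1$ of transcendence degree at most $m(Y,B)+\sum_y\lambda_y$ over which $Y$, $B$ and all the local extensions of $Z$ are defined. By weak approximation and Krasner's lemma, there is a Galois cover $Y' \to Y$ over $k_1$ whose completions above $B$ contain these local extensions. The normalized pullback of $Z$ to $Y'$ is then \'etale over $Y'$. Finite \'etale covers of a projective curve descend from $k$ to $k_1$ \cite[Expos\'e X, 1.8]{SGA}. Hence $Z$ is dominated by a Galois cover of $Y$ defined over $k_1$, and (i) follows.

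Fix a model of $Y$ over a field $k_0$ of transcendence degree $m(Y)$. The covers of $Y$ with the same degree and genus as $f$ form a Deligne--Mumford stack of finite type over $k_0$. Its tangent space at $f$ is $H^0(X,f^*T_Y/T_X)$, which has dimension $R$. This gives (ii).

For (iii), let $T$ be the closure over $k_0$ of the orbit of $f$ under $\Aut(Y)^{\circ}$. The generic point of $T$ is a cover with the same ramification groups as $f$, so the two arguments above show that $\dim T \leqs N$. An automorphism of $Y$ that fixes the isomorphism class of a cover lifts to the source, which has genus at least $2$. Thus $\Aut(Y)^{\circ}$ acts on $T$ with finite stabilizers, and
\[
m(f) \leqs m(Y)+N-\dim \Aut(Y)^{\circ} \leqs 3\gamma-3+N. \qedhere
\]
\end{proof}

Since $1+\lambda_y \leqs (1+\log_2|G|)(1+s_y)$, part (iii) and \eqref{e:ind} give our wild version of \eqref{e:tame}.

\begin{prop}\label{p:wild}
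If $Y = \P^1$ and $g(X) \geqs 2$, then
\[
m(f)+3 \leqs (1+\log_2|G|)\,\frac{R}{\Ind(G)}.
\]
\end{prop}

\subsection{Covers of prime degree}

The \emph{Prym variety} of $f$ is the reduced identity component of the kernel of the norm map $\Jac(X) \to \Jac(Y)$. It is defined over any field of definition of $f$, and its dimension is
\begin{equation}\label{e:a}
a = g(X)-\gamma = (n-1)(\gamma-1)+\frac{R}{2}.
\end{equation}

\begin{prop}\label{p:prime}
Suppose $n=\ell$ is an odd prime, $G \leqs {\rm AGL}_1(\ell)$ and $a \geqs 2$. Then
\[
m(f) \leqs \frac{4a}{\ell-1}+1-\gamma.
\]
\end{prop}

\begin{proof}
By Proposition \ref{p:count}(iii) and \eqref{e:a}, it suffices to show that $1+\lambda_y \leqs 2R_y/(\ell-1)$ for each $y \in B$. Every nontrivial $x \in G$ has $\fpr(x) \leqs 1/\ell$, so $\Ind(G) \geqs (\ell-1)/2$. If $G_0$ is cyclic, then $\lambda_y=s_y$ and we conclude by \eqref{e:ind}.

Otherwise $G_0$ contains the group of translations, which is self-centralizing in ${\rm AGL}_1(\ell)$. As $G_1$ is a nontrivial normal $p$-subgroup of $G_0$, it follows that $p=\ell$ and $G_1$ is the group of translations. Each nontrivial $G_i$ is now transitive, so \eqref{e:diff} gives $R_y = (\ell-1)(1+s_y)$, while $1+\lambda_y = 1+\lceil s_y \rceil \leqs 2(1+s_y)$.
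\end{proof}

\section{Jacobians}\label{s:jac}

In this section we collect the results on Jacobians that allow us to change the degree of a cover.

\subsection{Simplicity}

\begin{proof}[Proof of Theorem \ref{t:simple}]
Choose a level structure on $C$ of level at least $3$ and prime to $p$. Let $S$ be the reduced closure of the resulting point in the fine moduli scheme over $\F$, so $\dim S = m(C)$. Let $K$ be a separable closure of $\F(S)$. We may regard $C$ as a curve over $K$, and every geometric endomorphism of $J=\Jac(C)$ is defined over $K$. Since $S$ is generically smooth, the Kodaira--Spencer map embeds the $m(C)$-dimensional space of derivations of $K$ in
\[
H^1(C,T_C) = H^0(C,\omega^{2})^*.
\]

Let $H = H^1_{\rm dR}(C/K)$, with cup product $\langle\, ,\, \rangle$ and Gauss--Manin connection $\nabla$, and let $F = H^0(C,\omega)$, so that $F=F^{\perp}$. For a derivation $\xi$ and $u,v \in F$ we have, up to sign,
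\begin{equation}\label{e:ks}
\langle \nabla_{\xi}u,v \rangle = \xi(uv),
\end{equation}
where on the right $\xi$ is viewed as a linear form on $H^0(C,\omega^2)$ (see \cite[Section 1.4]{Katz}).

Since $J$ is not simple, the lattice of endomorphisms fixed by the Rosati involution has rank at least $2$. Choose $\varepsilon$ so that $1,\varepsilon$ are part of a basis of this lattice. The action of $\varepsilon$ on $H$ is self-adjoint, preserves $F$ and commutes with $\nabla$. Its eigenvalues lie in $\F$, because $\varepsilon$ is integral over $\mathbb{Z}$.

We claim that $\varepsilon$ does not act on $H$ as a scalar $c$. Over the algebraic closure of $K$, the space $H$ is the Dieudonn\'e module of $J[p]$ by \cite{Oda}. The Frobenius operator on this module is semilinear and nonzero, and it commutes with $\varepsilon$, so we would have $c^p=c$. Lifting $c$ to an integer, we see that $\varepsilon-c$ would kill $J[p]$ and hence be divisible by $p$. This contradicts the choice of $\varepsilon$.

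Now let $c$ be an eigenvalue of $\varepsilon$ on $F$, let $\nu = \varepsilon-c$ act on $H$, and set
\[
U_1 = F \cap \nu(H), \qquad U_2 = F \cap \ker \nu.
\]
Then $U_2 \ne 0$, and $\dim U_1+\dim U_2 \geqs h$ since $U_1$ contains $\nu(F)$. Also $U_1 \ne 0$. Indeed, this is clear if $\nu(F) \ne 0$, and otherwise $0 \ne \nu(H) \subseteq F^{\perp}=F$. If $u = \nu(w) \in U_1$ and $v \in U_2$, then
\[
\langle \nabla_{\xi}u,v\rangle = \langle \nu(\nabla_{\xi}w),v\rangle = \langle \nabla_{\xi}w,\nu(v)\rangle = 0.
\]
By \eqref{e:ks}, every $\xi$ annihilates the span of the products $uv$. By Hopf's lemma on products of sections, this span has dimension at least $\dim U_1+\dim U_2-1 \geqs h-1$. Therefore $m(C) \leqs (3h-3)-(h-1)$.
\end{proof}

\subsection{Isogenies}

For an abelian variety $A$, let $\delta(A)$ be its dimension minus its $p$-rank. This is an isogeny invariant and it is additive on products. For a curve $C$ we set $\delta(C) = \delta(\Jac(C))$. Faber and van der Geer \cite{FG} show that the locus $\delta \geqs j$ in $M_h$ is pure of codimension $j$, and Glass and Pries \cite{GP} prove the same for the hyperelliptic locus when $p$ is odd. So if $C$ has genus $h \geqs 2$, then
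\begin{align}
\delta(C) & \leqs 3h-3-m(C), \label{e:fg} \\
\delta(C) & \leqs 2h-1-m(C) \quad \mbox{if $C$ is hyperelliptic and $p \ne 2$.} \label{e:gp}
\end{align}

\begin{lem}\label{l:isog}
Let $C$ be a curve of genus at least $2$ and let $\psi\colon A \to \Jac(C)$ be an isogeny.
\begin{itemize}
\item[{\rm (i)}] If $p \nmid \deg \psi$, or if $\delta(C) \leqs 1$, then $m(C) \leqs m(A)$.
\item[{\rm (ii)}] If $\delta(C) \leqs 3$, then $m(C) \leqs m(A)+2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be defined over $k_0$. Suppose $\ker\psi$ is defined over $k_1 \supseteq k_0$. Then so is $\Jac(C)$. Homomorphisms of abelian varieties are rigid, so the principal polarization is defined over $k_1$ too, and so is $C$ by Torelli's theorem.

Now $\ker \psi$ is the product of an \'etale group, a local group of multiplicative type and a local-local group $L$. The first two factors are defined over $k_0$. If $p \nmid \deg\psi$ or $\delta(C)=0$, then $L$ is trivial and we are done.

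In general, $L$ lies in the local-local part $\mathbb{X}$ of $A[p^{\infty}]$, which has dimension $\delta=\delta(C)$. The pullback by $\psi$ of the principal polarization gives a quasi-polarization on $\mathbb{X}$, defined over $k_0$. The quotient $\mathbb{X}/L$ is principally quasi-polarized, so it defines a $k$-point of the associated polarized Rapoport--Zink space over $k_0$, and this point determines $L$. The reduced Rapoport--Zink space is locally of finite type, and its dimension depends only on the slopes of $\mathbb{X}$ (see \cite{Vie}, and also \cite{LO}). If all the slopes are $1/2$, then the dimension is $\lfloor \delta^2/4 \rfloor$. For $\delta \leqs 3$ the only other possibility is that $\delta=3$ and the slopes are $1/3$ and $2/3$, in which case the dimension is $1$. Both parts follow.
\end{proof}

\subsection{Reduction to prime degree}

Let $f\colon C \to \P^1$ be a cover whose monodromy group is a primitive affine group $G = V{:}H$, where $V = (\F_{\ell})^d$ and $\ell$ is a prime, possibly equal to $p$. Let $Z$ be the Galois closure. For a hyperplane $U$ of $V$, write $H_U$ for its stabilizer in $H$ and set
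\[
X_U = Z/UH_U, \qquad Y_U = Z/VH_U.
\]
The natural map $f_U\colon X_U \to Y_U$ has degree $\ell$. Its monodromy group is the group induced by $VH_U$ on $V/U$, so it is contained in ${\rm AGL}_1(\ell)$. Let $A_U$ be the Prym variety of $f_U$.

\begin{prop}\label{p:prym}
There is an isogeny $\prod_U A_U \to \Jac(C)$ of $\ell$-power degree, where $U$ runs over representatives of the $H$-orbits on hyperplanes. In particular, if $\Jac(C)$ is simple, then there is such an isogeny from a single $A_U$.
\end{prop}

\begin{proof}
Let $\mathcal{P}$ be the set of linear hyperplanes of $V$ and let $\mathcal{A}$ be the set of affine hyperplanes. The $G$-sets $V$, $\mathcal{A}$ and $\mathcal{P}$ correspond to the covers $C$, $\bigsqcup X_U$ and $\bigsqcup Y_U$ of $\P^1$, respectively. Incidence between points and affine hyperplanes is $G$-invariant, so it defines a correspondence and hence homomorphisms
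\[
\alpha\colon \Jac(C) \to \prod_U \Jac(X_U), \qquad \beta\colon \prod_U \Jac(X_U) \to \Jac(C).
\]
We can compute with these maps on unramified fibres. A point lies on $(\ell^d-1)/(\ell-1)$ affine hyperplanes, and two distinct points lie on $c = (\ell^{d-1}-1)/(\ell-1)$ of them. Hence $\beta\alpha = \ell^{d-1}+cf^*f_* = \ell^{d-1}$, because $\Jac(\P^1)=0$. A point lies on exactly one affine hyperplane in each direction, so the composite of $\alpha$ with each norm map factors through $f_*$ and is zero. Thus $\alpha$ maps into $\prod_U A_U$, and its kernel is killed by $\ell^{d-1}$.

It remains to compare dimensions. The space of complex functions on $V$ is the direct sum of the constants and, for each $U \in \mathcal{P}$, the functions on $V/U$ with sum zero. So the permutation characters satisfy $\pi_V+\pi_{\mathcal{P}} = 1+\pi_{\mathcal{A}}$. Taking inner products with the character of $G$ on $H^1(Z,\mathbb{Q}_{\ell'})$, for a prime $\ell' \ne p$, we get $g(C) = \sum_U (g(X_U)-g(Y_U))$. Therefore $\alpha$ is an isogeny onto $\prod_U A_U$, and the restriction of $\beta$ to this product is the required isogeny.
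\end{proof}

\section{Affine groups of odd degree}\label{s:odd}

The goal of this section is to exclude affine groups of odd degree. In Section \ref{s:even} we will apply the result to a curve that need not be generic, so we allow codimension up to three in the moduli space. Triple covers in characteristic $3$ require a separate argument, which we give first.

\begin{lem}\label{l:three}
Suppose $p=3$ and let $f\colon X \to Y$ be a cover of degree $3$ whose Prym variety $A$ has dimension $a \geqs 5$. If $m(f) \geqs 2a$, then $\delta(A) \leqs 1$.
\end{lem}

\begin{proof}
We use the notation of Section \ref{s:ram} and set $e_y = R_y-1-\lambda_y$. There are three types of branch point:
\begin{itemize}
\item[(a)] $G_0 = C_2$. Here $R_y=1$ and $e_y=0$.
\item[(b)] $G_0 = C_3$. Here $R_y = 2(1+s_y)$ and $e_y = 1+s_y \geqs 2$.
\item[(c)] $G_0=S_3$. Here the lower break $b$ is odd, since $G_0$ is nonabelian. We have $s_y = b/2$, $R_y=b+2$ and $e_y = (b+1)/2$.
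\end{itemize}
By \eqref{e:a} we have $R = 2a+4-4\gamma$, so Proposition \ref{p:count}(iii) gives
\begin{equation}\label{e:three}
2a \leqs m(f) \leqs 3\gamma-3+|B|+\sum_y \lambda_y = 2a+1-\gamma-\sum_y e_y.
\end{equation}
Hence $\gamma+\sum_y e_y \leqs 1$. So every branch point is of type (a), apart from at most one point of type (c) with $b=1$. In particular, $|B| \geqs R-2 \geqs 8$ and $G=S_3$. Let $Z$ be the Galois closure and set $D = Z/A_3$. The double cover $D \to Y$ is branched exactly over $B$.

The cyclic cubic cover $Z \to D$ has break $1$ at each of its branch points. Comparing the Riemann--Hurwitz formula with the Deuring--Shafarevich formula \cite{Sub}, we obtain $\delta(Z) = 3\delta(D)$. On the other hand, $\Jac(Z)$ is isogenous to $\Jac(D) \times A^2$. Thus $\delta(A) = \delta(D)$.

By Proposition \ref{p:count}(i) and \eqref{e:three},
\[
m(Y,B) \geqs 2a-\sum_y\lambda_y \geqs (3\gamma-3+|B|)-(1-\gamma).
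\]
If $\gamma=0$, then $D$ is hyperelliptic with $m(D) \geqs 2g(D)-2$, and \eqref{e:gp} gives $\delta(D) \leqs 1$.

Finally, suppose $\gamma=1$. Then $(Y,B)$ is a geometric generic point of $M_{1,|B|}$. Specialize it to an ordinary elliptic curve $E$ with a rational tail that carries all the marked points, in generic position. The curve $D$ specializes to an admissible double cover, which is unramified at the node since $|B|$ is even. Its components over $E$ are \'etale over $E$, so they are ordinary. Its component over the tail is a generic hyperelliptic curve, which is ordinary by \eqref{e:gp}. Ordinarity is an open condition in families of semistable curves, so $\delta(D)=0$.
\end{proof}

\begin{prop}\label{p:odd}
Let $C$ be a curve of genus $h$ with
\[
m(C) \geqs \max\{2h+2,\, 3h-6\}.
\]
Then there is no cover $C \to Y$ of degree greater than $1$ whose monodromy group is a primitive affine group of odd degree.
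\end{prop}

\begin{proof}
The hypothesis forces $h \geqs 5$. By Theorem \ref{t:simple}, $\Jac(C)$ is simple, and $\delta(C) \leqs 3$ by \eqref{e:fg}. Suppose there is such a cover, of degree $\ell^d$. Since $\Jac(Y)$ is an isogeny factor of $\Jac(C)$ of smaller dimension, we have $Y = \P^1$. Proposition \ref{p:prym} provides a cover $f_U$ of degree $\ell$, with Prym variety $A$ of dimension $h$, and an isogeny $A \to \Jac(C)$ of $\ell$-power degree. By Proposition \ref{p:prime},
\begin{equation}\label{e:mA}
m(A) \leqs m(f_U) \leqs \frac{4h}{\ell-1}+1 \leqs 2h+1.
\end{equation}
We will show that $m(C) \leqs 2h+1$, which is a contradiction.

\smallskip
\noindent \emph{Case 1. $\ell \ne p$ or $\delta(C) \leqs 1$.} Here $m(C) \leqs m(A)$ by Lemma \ref{l:isog}(i), and \eqref{e:mA} applies.

\smallskip
\noindent \emph{Case 2. $\ell = p \geqs 5$.} Lemma \ref{l:isog}(ii) and \eqref{e:mA} give $m(C) \leqs h+3 \leqs 2h+1$.

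\smallskip
\noindent \emph{Case 3. $\ell = p = 3$ and $\delta(C) \geqs 2$.} Since $\delta(A)=\delta(C)$, Lemma \ref{l:three} implies that $m(f_U) \leqs 2h-1$. So $m(C) \leqs 2h+1$ by Lemma \ref{l:isog}(ii).
\end{proof}

\section{Solvable groups of even degree}\label{s:even}

We now turn to covers of $2$-power degree. A count of moduli for the associated double cover is not enough on its own. However, it shows that the base of that double cover is close to generic, and solvability then supplies a cover of odd degree from this base.

\begin{prop}\label{p:even}
Let $X$ be a generic curve of genus $g \geqs 7$. Then there is no cover $X \to \P^1$ whose monodromy group is a solvable primitive group of even degree.
\end{prop}

\begin{proof}
Suppose otherwise. Then the monodromy group is $G = V{:}H$, where $V = (\F_2)^d$ and $H \leqs {\rm GL}(V)$ is solvable and irreducible. Let $Z$ be the Galois closure. By Theorem \ref{t:simple}, $\Jac(X)$ is simple, and $\delta(X)=0$ by \eqref{e:fg}. So Proposition \ref{p:prym} gives a hyperplane $U$ such that $\Jac(X)$ is isogenous to the Prym variety $A_U$ of the double cover $f_U\colon X_U \to Y_U$.

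Let $h$ be the genus of $Y_U$. By \eqref{e:a}, the different of $f_U$ has degree $2g+2-2h$, so $h \leqs g+1$. Lemma \ref{l:isog}(i) and Proposition \ref{p:count}(ii) yield
\[
3g-3 = m(X) \leqs m(A_U) \leqs m(f_U) \leqs m(Y_U)+2g+2-2h.
\]
Since $g \geqs 7$ and $g \geqs h-1$, we deduce that
\begin{equation}\label{e:YU}
m(Y_U) \geqs g+2h-5 \geqs \max\{2h+2,\,3h-6\}.
\end{equation}
In particular, $Y_U \ne \P^1$ and thus $H \ne 1$.

Let $N$ be a minimal normal subgroup of $H$, so $N$ is an elementary abelian $r$-group for some prime $r$. The fixed space of $N$ on $V^*$ is a proper $H$-submodule, so it is zero. This has two consequences. Firstly, $r$ is odd, since a $2$-group has nonzero fixed vectors in characteristic $2$. Secondly, $N$ does not stabilize $U$, since $U$ is the kernel of a unique nonzero element of $V^*$.

We can therefore choose a subgroup $M$ with $H_U < M \leqs NH_U$ in which $H_U$ is maximal. Then $M = (M \cap N)H_U$. The cover
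\[
Y_U = Z/VH_U \longrightarrow Z/VM
\]
has as its monodromy group the image of $M$ acting on the cosets of $H_U$. This group is primitive, and the image of $M \cap N$ is a transitive abelian normal $r$-subgroup. So it is an affine group of odd degree greater than $1$. In view of \eqref{e:YU}, this contradicts Proposition \ref{p:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $g \leqs 6$, then $X$ has a nonconstant map to $\P^1$ of degree at most $4$ by \cite{KL}. A map of least degree is separable, since Frobenius twisting preserves gonality, and its monodromy group is a subgroup of $S_4$.

Now let $g \geqs 7$ and suppose $X \to \P^1$ has solvable monodromy group. Factor this cover as $X \to Y \to \P^1$, with $X \to Y$ indecomposable of degree greater than $1$. The monodromy group of $X \to Y$ is solvable and primitive, so it is affine. Moreover $Y = \P^1$, because $\Jac(X)$ is simple by Theorem \ref{t:simple}. Since $m(X)=3g-3 \geqs 2g+2$, Proposition \ref{p:odd} rules out odd degree, and Proposition \ref{p:even} rules out even degree.
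\end{proof}

\section{Nonsolvable groups}\label{s:prim}

In this last section we combine Proposition \ref{p:wild} with the following consequence of \cite[Theorem 7]{BG}: a primitive group $G$ of even order and degree $n$ is either large, or it satisfies
\begin{equation}\label{e:bg}
\Ind(G) \geqs \frac{3n}{14}.
\end{equation}
For large groups we compare fixed point ratios in two different actions.

\begin{lem}\label{l:large}
Let $G \leqs S_r \wr S_t$ be large. For $x \in G$, let $\fpr'(x)$ be the fixed point ratio of $x$ in the imprimitive action on $rt$ points. Then $1-\fpr'(x) \leqs 2(1-\fpr(x))$.
\end{lem}

\begin{proof}
If $x$ permutes the $t$ coordinates nontrivially, then $\fpr(x) \leqs \binom{r}{l}^{-1} \leqs 1/5$ and the bound is clear. So let $x = (x_1, \ldots, x_t) \in (S_r)^t$, where $x_i$ moves $j_i$ points. For a random $l$-element subset $\Lambda$, the expected size of $\Lambda \setminus \Lambda^{x_i}$ is
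\[
\frac{j_i\,l(r-l)}{r(r-1)} \geqs \frac{j_i\,l}{2r}.
\]
This size never exceeds $l$, so $x_i$ moves $\Lambda$ with probability at least $j_i/2r$. Hence
\[
1-\fpr(x) \geqs \max_i \frac{j_i}{2r} \geqs \frac{1-\fpr'(x)}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prim}]
Let $f$ be the given cover, so $m(f) \geqs 3g-3$ and $R = 2g-2+2n$. Proposition \ref{p:count}(iii) gives $3g \leqs R$. Therefore $g \leqs 2n-2$ and $R<6n$. By Theorem \ref{t:main}, $G$ is not solvable, so it has even order by the Feit--Thompson theorem.

First assume $G$ is not large. It is not an affine group of odd degree, by Proposition \ref{p:odd}. Combining Proposition \ref{p:wild} with \eqref{e:bg}, we get
\[
3g \leqs m(f)+3 < 28(1+\log_2|G|),
\]
so (iii) holds.

Now assume $G$ is large. If $(l,t) = (1,1)$ then (i) holds, so suppose not. Let $f'$ be the cover of $\P^1$ corresponding to the action of $G$ on $rt$ points, and let $R'$ be the degree of its different. This action is faithful, so $f$ and $f'$ have the same Galois closure and $m(f) \leqs R'$ by Proposition \ref{p:count}(ii). By \eqref{e:diff} and Lemma \ref{l:large},
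\[
\frac{R'}{rt} \leqs \frac{2R}{n} < 12,
\]
and thus $rt > (g-1)/4$. If $t=1$ then $n \geqs r(r-1)/2$, and if $t \geqs 2$ then $n \geqs r^t$. In both cases $n \geqs (rt)^2/4 > (g-1)^2/64$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prim}]
By \cite[Theorem 1.1]{Mar}, a primitive group $G$ of degree $n$ that is not large satisfies $\log_2|G| = O((\log n)^2)$. If $n \leqs (g-1)^2/64$ and $g$ exceeds a suitable absolute constant, then this excludes case (iii) of Theorem \ref{t:prim}. Case (ii) is excluded by the bound on $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} I.I. Bouw and S. Wewers, \emph{Alternating groups as monodromy groups in positive characteristic}, Pacific J. Math. \textbf{222} (2005), 185--199.

\bibitem{Bur} T.C. Burness, \emph{Simple groups, fixed point ratios and applications}, arXiv:1707.03564.

\bibitem{BG} T.C. Burness and R.M. Guralnick, \emph{Fixed point ratios for finite primitive groups and applications}, Adv. Math. \textbf{411} (2022), 108778.

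\bibitem{CGT} C. Ciliberto, G. van der Geer and M. Teixidor i Bigas, \emph{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms}, J. Algebraic Geom. \textbf{1} (1992), 215--229.

\bibitem{CP} E. Colombo and G.P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. \textbf{288} (1990), 161--178.

\bibitem{FG} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem{GP} D. Glass and R. Pries, \emph{Hyperelliptic curves with prescribed $p$-torsion}, Manuscripta Math. \textbf{117} (2005), 299--317.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Gur} R.M. Guralnick, \emph{Monodromy groups of coverings of curves}, in Galois groups and fundamental groups, MSRI Publ. 41, Cambridge Univ. Press, 2003, 1--46.

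\bibitem{GM} R.M. Guralnick and K. Magaard, \emph{On the minimal degree of a primitive permutation group}, J. Algebra \textbf{207} (1998), 127--145.

\bibitem{GN} R.M. Guralnick and M.G. Neubauer, \emph{Monodromy groups of branched coverings: the generic case}, Contemp. Math. \textbf{186} (1995), 325--352.

\bibitem{GS} R.M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. \textbf{189} (2007).

\bibitem{Har} D. Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra \textbf{8} (1980), 1095--1122.

\bibitem{KN} B. Kadets and D. Neftin, \emph{Hilbert irreducibility for algebraic points}, arXiv:2606.10584.

\bibitem{KR} E. Kani and M. Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{Katz} N.M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

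\bibitem{KL} S.L. Kleiman and D. Laksov, \emph{On the existence of special divisors}, Amer. J. Math. \textbf{94} (1972), 431--436.

\bibitem{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$}, Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem{NZ} D. Neftin and M.E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{Oda} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{2} (1969), 63--135.

\bibitem{PS} G.P. Pirola and E. Schlesinger, \emph{A curve algebraically but not rationally uniformized by radicals}, J. Algebra \textbf{289} (2005), 412--420.

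\bibitem{Pri} R. Pries, \emph{Families of wildly ramified covers of curves}, Amer. J. Math. \textbf{124} (2002), 737--768.

\bibitem{Rec} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana \textbf{19} (1974), 9--13.

\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{Sub} D. Subrao, \emph{The $p$-rank of Artin--Schreier curves}, Manuscripta Math. \textbf{16} (1975), 169--193.

\bibitem{Tho} L. Thomas, \emph{Ramification groups in Artin--Schreier--Witt extensions}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 689--720.

\bibitem{Vie} E. Viehmann, \emph{The global structure of moduli spaces of polarized $p$-divisible groups}, Doc. Math. \textbf{13} (2008), 825--852.

\bibitem{Zar} O. Zariski, \emph{Sull'impossibilit\`a di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. \textbf{3} (1926), 660--666.

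\end{thebibliography}

\end{document}
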